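\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Complex Bessel SDEs via Hyperbolic Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shekhar and Margarint that the complex squared Bessel SDE of negative dimension, started from zero, has a unique strong solution. No derivative estimate or distortion theorem is used. The pseudo-hyperbolic distance between two solutions is at most one and decays at an explicit rate, and optional stopping shows that this rate is not integrable at time zero. Existence and uniqueness both follow. In a separate section we also reprove the continuity of the associated stochastic flow.
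\end{abstract}

\section{Introduction and results.}\label{intro}

This article is about Bessel stochastic differential equations (SDEs) whose solutions may leave the real line. In dimension $\delta=1-4/\kappa<0$, the solution from zero describes the tip of SLE$_\kappa$, $\kappa<4$. It was constructed and shown to be unique in \cite{SM}, and our aim is an elementary proof of that result.

\subsection{Real Bessel Processes}

Let $B$ be a standard Brownian motion with respect to a filtration $\{\mathcal F_t\}$ satisfying the usual conditions. The Bessel equation of dimension $\delta$ is
\begin{equation}\label{real}
dX_t=dB_t+\frac{\delta-1}{2}\frac{1}{X_t}\,dt .
\end{equation}
Away from zero it is an ordinary differential equation (ODE) for $X-B$. To start it at zero, one passes to the squared equation $dZ_t=2\sqrt{|Z_t|}\,dB_t+\delta\,dt$ and applies the Yamada--Watanabe theorem. Two classical facts from \cite[Chapter XI]{RY} will be needed, and only for Theorem \ref{flow}. If $\delta<2$, the solution from $x\ne0$ almost surely reaches zero in finite time. If $\delta>2$, then \eqref{real} has a continuous strong solution with $X_0=0$ and $X_t>0$ for all $t>0$.

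\subsection{Complex Bessel Processes}

From now on $\delta<0$ and $a=\frac{1-\delta}{2}>\frac12$. Let $\HH$ be the open upper half plane, and consider
\begin{equation}\label{ode}
dH_t=dB_t-\frac{a}{H_t}\,dt .
\end{equation}
In $\HH$ the drift increases the imaginary part, and it is bounded and Lipschitz on each set $\{\Im z\ge y\}$, $y>0$. So the solution $H(s,t,z)$ started from $z\in\HH$ at time $s$ exists for all $t\ge s$, is continuous in $(s,t,z)$, and is adapted to the increments of $B$ after time $s$.

To start at zero we again square the equation, which requires a choice of square root. We write $\sqrt z$ for the root in $\HH$ if $z\notin[0,\infty)$, and for the non-negative root otherwise. The next notion is taken from \cite{STW,SM}.

\begin{definition}
Let $Y$ be a continuous adapted complex process. Any measurable adapted $\overline{\HH}$-valued process whose square is $Y$ is called a branch square root of $Y$, and is denoted by $\sqrt Y^{\,b}$.
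\end{definition}

The complex squared Bessel SDE is
\begin{equation}\label{sq}
dY_t=2\sqrt{Y_t}^{\,b}\,dB_t+\delta\,dt,\qquad Y_0=0,
\end{equation}
where the branch is part of the unknown. The main result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{SM}}]\label{main}
Let $\delta<0$.
\begin{enumerate}[(a)]
\item Every solution of \eqref{sq} almost surely stays in $\mathbb C\setminus[0,\infty)$ at all positive times. Hence its branch square root is $\sqrt Y$, and \eqref{sq} has the same solutions as
\begin{equation}\label{sq2}
dY_t=2\sqrt{Y_t}\,dB_t+\delta\,dt,\qquad Y_0=0.
\end{equation}
\item Equation \eqref{sq2} has a continuous solution adapted to the completed filtration of $B$. Any two continuous adapted solutions are indistinguishable.
\end{enumerate}
\end{theorem}

The proof in \cite{SM} goes through a bound on $\partial_zH(s,t,iy)$, uniform in $s$ and $t$, which sharpens an estimate of Rohde--Schramm \cite{RS}. That bound needs a martingale with suitably chosen exponents, a Borel--Cantelli argument on a Whitney grid, Koebe distortion and L\'evy's modulus of continuity. The later paper \cite{MSY} extends the theorem to semimartingale drivers, which we do not consider, and it also works with derivative estimates. Weak existence and uniqueness for related equations appear in \cite[Proposition 3.8]{DMS}.

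We instead compare two solutions $H,\tilde H$ directly. Write $z^*$ for the complex conjugate of $z$. Since $B$ is real, it cancels from both $H-\tilde H$ and $H-\tilde H^*$, and a short computation gives
\begin{equation}\label{idea}
\left|\frac{H_t-\tilde H_t}{H_t-\tilde H_t^*}\right|
=\left|\frac{H_s-\tilde H_s}{H_s-\tilde H_s^*}\right|
\exp\biggl\{-2a\int_s^t\frac{\Im H_r\,\Im\tilde H_r}{|H_r|^2|\tilde H_r|^2}\,dr\biggr\}.
\end{equation}
The first factor on the right is the pseudo-hyperbolic distance at time $s$. It is at most one, however the solutions behave near time zero. Both $|H_r|$ and $\Im H_r$ are typically of order $\sqrt r$, so the integrand is of order $1/r$ and the integral diverges as $s\to0$. Sections \ref{sec-main} and \ref{sec-prop} make this rigorous. They use only It\^o calculus, optional stopping and standard inequalities.

That the distance in \eqref{idea} decreases is an instance of the Schwarz--Pick lemma; what we exploit is the rate. The linear equation for $H-\tilde H$ was used by Shekhar--Tran--Wang \cite{STW} to prove uniqueness for a class of finite variation drivers, whose solutions start out inside a cone. Our lower bound on $\Im H$ is a quantitative version of the optional stopping argument given in \cite{SM} for part (a).

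\begin{remark}
It is asked in \cite{SM,MSY} whether $H=\sqrt Y$ is a semimartingale. Proposition \ref{key}-(a) below gives $\E\int_0^t|H_r|^{-1}dr\le4\sqrt{t/|\delta|}$. Thus $H_t=B_t-a\int_0^tH_r^{-1}dr$, and the answer is yes for all $\delta<0$. This can also be deduced from the negative moments of the SLE tip computed in \cite{BMY}.
\end{remark}

We also reprove the second result of \cite{SM}. For $x\in\mathbb R$, let $T^{s,x}$ be the time at which the real solution of \eqref{ode} started from $x$ at time $s$ reaches zero, with $T^{s,0}=s$. Define $H(s,t,x)$ to be this real solution until $T^{s,x}$. From then on, let it be the square root of the process of Theorem \ref{main} driven by the increments of $B$ after $T^{s,x}$.

\begin{theorem}[{\cite[Theorem 1.2]{SM}}]\label{flow}
The field $H(s,t,x)$, $0\le s\le t<\infty$, $x\in\mathbb R$, has a jointly continuous modification.
\end{theorem}

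This statement needs a polynomial rate of convergence, and for it we do use one of the martingales of \cite{RS}. The proof is in Section \ref{sec-flow}, on which Theorem \ref{main} does not depend.

\section{Proof of Theorem \ref{main}.}\label{sec-main}

For $y\ge0$, we call $H=U+iV$ a \emph{solution from $iy$} if it is a branch square root of a continuous adapted process $Y$ satisfying
\begin{equation}\label{sqy}
Y_t=-y^2+2\int_0^tH_r\,dB_r+\delta t .
\end{equation}
Whatever the branch, $V=\sqrt{(|Y|-\Re Y)/2}$ is continuous, and $V_t>0$ exactly when $Y_t\notin[0,\infty)$. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. In this section and the next, $C$ denotes constants depending only on $\delta$.

\begin{proposition}\label{key}
Let $H$ and $\tilde H$ be solutions from $iy$ and $i\tilde y$, where $y,\tilde y\ge0$.
\begin{enumerate}[(a)]
\item Almost surely $V_t>0$ for all $t>0$, and $H$ solves \eqref{ode} on $(0,\infty)$. Moreover,
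\begin{equation}\label{moments}
\|H_t\|_4^2\le C(y^2+t),\qquad \E[V_t^{-1}]\le\frac{2}{\sqrt{|\delta|t}} .
\end{equation}
\item If $0<s<t$ and $y,\tilde y\le\sqrt s$, then
\begin{equation}\label{rate}
\E|H_t-\tilde H_t|^2\le Ct\,\bigl(\log(t/s)\bigr)^{-1/8}.
\end{equation}
\end{enumerate}
\end{proposition}

We prove the proposition in Section \ref{sec-prop}, after deducing the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}-(a)]
The first claim is Proposition \ref{key}-(a) with $y=0$, and it shows that solutions of \eqref{sq} solve \eqref{sq2}. The converse holds because $\sqrt Y$ is a branch square root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(b)]
For uniqueness, take $y=\tilde y=0$ in \eqref{rate} and let $s\to0$. This gives $Y_t=\tilde Y_t$ almost surely for each $t$, and both processes are continuous.

For existence, work in the completed filtration of $B$. For $y>0$, It\^o's formula shows that $H^y_t=H(0,t,iy)$ is a solution from $iy$. By \eqref{rate}, \eqref{moments} and dominated convergence, $H^y$ is Cauchy in $L^2([0,T]\times\Omega)$ as $y\to0$, for every $T$. Let $A$ be a progressively measurable limit, and set
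\[
Y_t=2\int_0^tA_r\,dB_r+\delta t .
\]
By \eqref{sqy} and the It\^o isometry, $(H^y)^2\to Y$ in $L^2([0,T]\times\Omega)$. Hence $A^2=Y$ and $\Im A\ge0$ outside a $dt\otimes\PP$-null set. Replacing $A$ by $\sqrt Y$ on that set does not change the stochastic integral, and makes $A$ a branch square root of $Y$. So $Y$ solves \eqref{sq}, and by part (a) it solves \eqref{sq2}.
\end{proof}

\section{Proof of Proposition \ref{key}.}\label{sec-prop}

\begin{proof}[Proof of Proposition \ref{key}-(a)]
Let $\sigma_n=\inf\{r:|Y_r|\ge n\}$ and $m=\sup_{r\le t}\|Y_{r\wedge\sigma_n}\|_2<\infty$. Since $|H|^2=|Y|$, the It\^o isometry gives
\[
m\le y^2+|\delta|t+2\sqrt{tm}\le y^2+(|\delta|+2)t+m/2 .
\]
By Fatou's lemma, $\|H_t\|_4^2=\|Y_t\|_2\le C(y^2+t)$. In particular $Y_t-\delta t$ is a martingale.

Next fix a rational $s\ge0$. On the event $\{V_s>0\}$, and until the next zero of $V$, the process $Y$ stays in $\mathbb C\setminus[0,\infty)$, where the square root is holomorphic. There It\^o's formula yields
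\[
dH=\frac{2H\,dB+\delta\,dt}{2H}-\frac{4H^2\,dt}{8H^3}=dB-\frac aH\,dt,
\qquad\text{so}\qquad \dot V=\frac{aV}{|H|^2}>0 .
\]
Thus $V$ has no further zero. As $V$ is continuous, it follows that almost surely $V$ is non-decreasing and \eqref{ode} holds wherever $V>0$.

Finally, let $\epsilon>0$ and $\tau=\inf\{r:V_r\ge\epsilon\}$. Since $-\Re Y\le V^2$, optional stopping gives
\[
y^2+|\delta|\,\E[t\wedge\tau]=\E[-\Re Y_{t\wedge\tau}]\le\E[V_{t\wedge\tau}^2]\le y^2+\epsilon^2 .
\]
By monotonicity, $V_t<\epsilon$ forces $\tau>t$. Therefore $\PP[V_t<\epsilon]\le\epsilon^2/(|\delta|t)$, and
\[
\E[V_t^{-1}]\le\int_0^\infty\min\Bigl(1,\frac1{|\delta|tx^2}\Bigr)dx=\frac2{\sqrt{|\delta|t}} .
\]
So $V_t>0$ almost surely for each $t>0$, and by monotonicity for all $t>0$ at once.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}-(b)]
Put $D=H-\tilde H$ and $W=H-\tilde H^*$. On $(0,\infty)$ we have $|W|^2=|D|^2+4V\tilde V>|D|^2$. The three processes $H,\tilde H,\tilde H^*$ all solve \eqref{ode}, so
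\begin{equation}\label{linear}
\dot D=\frac{aD}{H\tilde H},\qquad \dot W=\frac{aW}{H\tilde H^*},\qquad
\frac{d}{dt}\frac DW=\frac{-2ia\tilde V}{H|\tilde H|^2}\,\frac DW .
\end{equation}
The coefficient in the last equation has real part $-2aG$, where $G=V\tilde V/(|H|^2|\tilde H|^2)$. This proves \eqref{idea}. Since $|D_s/W_s|\le1$, we obtain
\begin{equation}\label{contract}
|D_t|\le\bigl(|H_t|+|\tilde H_t|\bigr)e^{-2aI},\qquad I=\int_s^tG_r\,dr .
\end{equation}

It remains to show that $I$ is large. For $r\ge s$ we have $y^2,\tilde y^2\le r$, so H\"older's inequality and \eqref{moments} give
\[
\E\bigl[(rG_r)^{-1/4}\bigr]\le\Bigl(r^{-1}\,\E|H_r|^2\;\E|\tilde H_r|^2\;\E[V_r^{-1}]\;\E[\tilde V_r^{-1}]\Bigr)^{1/4}\le C .
\]
Let $L=\log(t/s)$. By Jensen's inequality for the probability measure $dr/(Lr)$ on $[s,t]$,
\[
\E\bigl[(I/L)^{-1/4}\bigr]\le\int_s^t\E\bigl[(rG_r)^{-1/4}\bigr]\frac{dr}{Lr}\le C .
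\]
Now $e^{-8aI}\le e^{-I}\le I^{-1/4}$. Hence \eqref{contract}, the Cauchy--Schwarz inequality and \eqref{moments} give
\[
\E|D_t|^2\le Ct\,\bigl(\E[I^{-1/4}]\bigr)^{1/2}\le Ct\,L^{-1/8}. \qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Proof of Theorem \ref{flow}.}\label{sec-flow}

As in \cite{SM}, we show that $H(s,t,0)$ and $T^{s,x}$ are continuous and then glue. For $H(s,t,0)$ we estimate moments of increments, as is done for the SLE trace in \cite{FT}. The next lemma combines a pathwise inequality from \cite{STW} with a martingale from \cite{RS}. Fix $T>0$, let constants depend on $\delta$ and $T$, and for $z\in\HH$ put
\[
\psi(z)=\frac{|z|}{\Im z}\Bigl(1+\frac{2aT}{(\Im z)^2}\Bigr)^{1/(4a)} .
\]

\begin{lemma}\label{two}
For $z,\tilde z\in\HH$, we have $\E\sup_{t\le T}|H(0,t,z)-H(0,t,\tilde z)|^4\le|z-\tilde z|^4\psi(z)\psi(\tilde z)$.
\end{lemma}

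\begin{proof}
For $H=H(0,\cdot,z)$, write $1/H=\alpha-i\beta$ and $\mathcal E_t=\exp\{4a\int_0^t\alpha_r^2dr\}$, and use tildes for $\tilde z$. As $\beta,\tilde\beta>0$, we have $\Re\frac1{H\tilde H}\le\frac12(\alpha^2+\tilde\alpha^2)$. So \eqref{linear} gives
$\sup_{t\le T}|D_t|^4\le|z-\tilde z|^4(\mathcal E_T\tilde{\mathcal E}_T)^{1/2}$, and by Cauchy--Schwarz it suffices to prove $\E[\mathcal E_T]\le\psi(z)^2$. By It\^o's formula,
\[
\frac{d|H|^2}{|H|^2}=2\alpha\,dB+\bigl((1-2a)\alpha^2+(1+2a)\beta^2\bigr)dt,\qquad
\frac{dV}V=a(\alpha^2+\beta^2)\,dt .
\]
Hence $N=\mathcal E|H|^2V^{-2-1/a}$ is a positive local martingale, and $\E[N_T]\le N_0$. The claim follows because $\mathcal E_T\le N_TV_T^{1/a}$ and $V_T^2\le(\Im z)^2+2aT$.
\end{proof}

\begin{proposition}\label{zero}
The field $H(s,t,0)$ has a continuous modification $\hat H(s,t,0)$. For every finite stopping time $\sigma$, the process $\hat H(\sigma,\sigma+\cdot,0)$ is the solution from $0$ driven by $B_{\sigma+\cdot}-B_\sigma$.
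\end{proposition}

\begin{proof}
For $s,t\in[0,T]$ and $0\le y\le\sqrt T$, let $F_s^y(t)=H(s,t\vee s,iy)$. Write $\|F\|=\|\sup_{t\le T}|F(t)|\|_4$ and $\gamma=1-\frac1{4a}>\frac12$. Lemma \ref{two} gives $\|F_s^y-F_s^{y/2}\|\le Cy^\gamma$. Summing over $y,y/2,y/4,\dots$ and identifying the limit by \eqref{rate}, we get $\|F_s^y-F_s^0\|\le Cy^\gamma$.

Let $s<s'\le T$ and $y=\sqrt{s'-s}$. Since $|H(s,t,iy)|\ge y$, equation \eqref{ode} shows that
\[
|H(s,t,iy)-iy|\le R:=ay+\sup_{r\in[s,s']}|B_r-B_s|\qquad\text{for }t\in[s,s'].
\]
The point $z=H(s,s',iy)$ is independent of the later increments of $B$, and it satisfies $\psi(z)\le C(1+R/y)y^{-1/(2a)}$. Applying Lemma \ref{two} from time $s'$ to $z$ and $iy$,
\[
\|F_s^y-F_{s'}^y\|^4\le\E[R^4]+Cy^{-1/a}\,\E\bigl[R^4(1+R/y)\bigr]\le Cy^{4\gamma}.
\]
Thus $\|F_s^0-F_{s'}^0\|^4\le C|s-s'|^{2\gamma}$ with $2\gamma>1$. By Kolmogorov's criterion for Banach space valued processes \cite[Theorem I.2.1]{RY}, the $C[0,T]$-valued process $s\mapsto F_s^0$ has a continuous modification. As $T$ is arbitrary, this defines $\hat H$.

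For the second claim, fix $u>0$. The bound
\[
\E|\hat H(\sigma,\sigma+u,0)-H(\sigma,\sigma+u,iy)|^2\le\E|H(0,u,0)-H(0,u,iy)|^2
\]
holds with equality if $\sigma$ takes countably many values, by independence of increments. It extends to all finite $\sigma$ by dyadic approximation from above, continuity and Fatou's lemma. By \eqref{rate}, as $y\to0$ the right side tends to zero and $H(\sigma,\sigma+u,iy)$ tends in $L^2$ to the solution from $0$ driven by $B_{\sigma+\cdot}-B_\sigma$, taken at time $u$. The two processes in the claim therefore agree almost surely for each $u$, and both are continuous.
\end{proof}

Continuity of the hitting times is proved in \cite{SM,BMS} by covering time with a random walk. We use barriers instead. They come from the time reversed Bessel process, which also underlies the proof in \cite{RS} that SLE$_\kappa$ is simple for $\kappa\le4$.

\begin{proposition}\label{hit}
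Almost surely $(s,x)\mapsto T^{s,x}$ is continuous from $[0,\infty)\times\mathbb R$ to $[0,\infty]$.
\end{proposition}

\begin{proof}
Lower semicontinuity follows from continuous dependence for ODEs at $x\ne0$, and from $T^{s',x'}\ge s'$ at $x=0$.

Let $r>0$ be rational. Reversing time at $r$ turns \eqref{ode} into the Bessel equation of dimension $2a+1>2$ driven by the Brownian motion $B_{r-\cdot}-B_r$. This equation has a positive solution from zero and, by symmetry, a negative one. So almost surely, for every such $r$, there are solutions $\xi^-<0<\xi^+$ of \eqref{ode} on $[0,r)$ which tend to zero at time $r$. Distinct real solutions cannot meet away from zero. Hence, for $s<r$,
\[
T^{s,x}<r\quad\Longrightarrow\quad\xi_s^-<x<\xi_s^+\quad\Longrightarrow\quad T^{s,x}\le r .
\]
The middle condition is open in $(s,x)$, which proves upper semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
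Let $X(s,t,x)$ be the real solution of \eqref{ode} for $t<T^{s,x}$, and zero for $t\ge T^{s,x}$. Define
\[
\hat H(s,t,x)=X(s,t,x)+\hat H(T^{s,x}\wedge t,t,0).
\]
By Proposition \ref{zero} with $\sigma=T^{s,x}$, this is a modification of $H$. The second term is continuous by Propositions \ref{zero} and \ref{hit}.

The first term is continuous where $t<T^{s,x}$ by ODE theory, and it vanishes near any point with $t>T^{s,x}$ by Proposition \ref{hit}. Suppose $t=T^{s,x}$ and $(s',t',x')\to(s,t,x)$. Since the drift points towards zero,
\[
|X(s',t',x')|\le|X(s',u,x')|+|B_{t'}-B_u|\qquad\text{for }s'\le u\le t' .
\]
If $x=0$, take $u=s'$; the right side tends to zero. If $x\neq0$, fix $u\in(s,t)$. The right side then tends to $|X(s,u,x)|+|B_t-B_u|$, which tends to zero as $u\uparrow t$. In both cases $X(s',t',x')\to0=X(s,t,x)$.
\end{proof}

\end{document}
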